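\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]

\begin{document}
\title{Localization and Logarithmic Transport\\ for Unitary Anderson Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
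\maketitle

\begin{abstract}
We consider the one-dimensional unitary Anderson model with an arbitrary distribution of the phases. Hamza and Stolz showed that its Lyapunov exponent is positive, except at two critical quasi-energies which occur when the phases take two antipodal values. We determine the spectral and dynamical consequences. The spectrum is always pure point. Outside the antipodal case the averaged transition amplitudes decay exponentially. In the antipodal case the Lyapunov exponent vanishes like an inverse logarithm, and the averaged amplitudes decay exactly like the inverse square of the distance. Almost every realization is still dynamically localized. However, the position moment of order $s$, averaged over the disorder and over $N$ time steps, is asymptotic to an explicit multiple of $(\ln N)^{2s-2}$ if $s>1$, and to $\frac23\ln\ln N$ if $s=1$.
\end{abstract}

\section{Introduction}

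The dynamics of a periodically driven quantum system, or of a quantum walk, is given by the powers of one unitary operator. If this operator is a random band matrix, one asks whether wave packets remain localized. The basic one-dimensional example \cite{bhj} is the unitary Anderson model
\[ U_\omega=D_\omega S \]
on $l^2(\Z)$. Here $S$ is a fixed five-diagonal unitary, and $D_\omega$ is diagonal with i.i.d.\ phases of distribution $\mu$. Hamza, Joye and Stolz proved pure point spectrum for distributions with an absolutely continuous component \cite{hjs}, and exponential dynamical localization for distributions with a bounded density \cite{hjs2}.

For arbitrary $\mu$, Hamza and Stolz \cite{hs} showed that the Lyapunov exponent is positive, with one exception. If $\mu$ is supported on two antipodal points, the exponent vanishes at two quasi-energies, where transfer matrices over $n$ sites are typically of size $e^{c\sqrt n}$. They left open whether the spectrum is pure point for singular $\mu$, and whether this anomaly has a detectable effect on the dynamics.

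The purpose of this paper is to answer both questions, the second one with sharp asymptotics. We find the rate at which the Lyapunov exponent vanishes (Theorem~\ref{t:lyap}), and prove spectral localization for every $\mu$ (Theorem~\ref{t:loc}). The anomaly replaces exponential decay of the averaged transition amplitudes by an inverse square law (Theorem~\ref{t:decay}). It makes the averaged position moments of order $s\ge1$ diverge, and we compute their leading term (Theorem~\ref{t:mom}). This divergence is due to rare realizations: almost surely, all moments stay bounded.

The first two of these theorems have close relatives. Localization for singular distributions is known for the Anderson model \cite{ckm,jz} and for CMV matrices with i.i.d.\ Verblunsky coefficients \cite{bucaj,zhu}. The Verblunsky coefficients of $U_\omega$ are correlated, but Theorem~\ref{t:loc} is what those works lead one to expect. Theorem~\ref{t:lyap} is the analog of a result of De~Moor, Sadel and Schulz-Baldes \cite{dss} for i.i.d.\ nearly diagonal matrices; see also \cite{gg}.

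The main results are Theorems~\ref{t:decay} and~\ref{t:mom}. The self-adjoint counterpart of the anomaly is the zero energy of the random hopping chain. For that chain, Fisher's non-rigorous renormalization theory \cite{fisher} pairs distant sites and predicts inverse square correlations, with a universal distribution of pair lengths \cite{hvlm}. Logarithmically slow transport was predicted in \cite{bak}. The closest rigorous result is due to Markovi\'c and Schulz-Baldes \cite{ms}. They show that the lowest eigenfunction of a finite hopping chain has two localization centers. From this they obtain, for each $\alpha>1/2$, a lower bound of order $(\ln T)^{(s-1)/\alpha}$ on the time- and disorder-averaged $s$-th moment, for a chain whose length is of order $(\ln T)^{1/\alpha}$. For the unitary model we work in infinite volume, reach the endpoint exponent, prove the matching upper bound and identify the constant. As in \cite{ms}, the asymptotics concern time averages. For individual times we prove only upper bounds, of the same order. We do not treat the hopping chain itself.

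The main step is a localization estimate whose constants are uniform, after rescaling, as the quasi-energy approaches a critical value (Proposition~\ref{p:two}). As in Jitomirskaya and Zhu \cite{jz}, it uses the zeros of finite volume characteristic polynomials. The description of the slow modes by extrema of a Brownian motion follows Fisher's picture, and the spectral analysis of Sinai's walk by Bovier and Faggionato \cite{bf}. The statistics of these extrema are due to Neveu and Pitman \cite{np}.

\section{The Model}\label{s:model}

Let $0<t<1$, $r=\sqrt{1-t^2}$ and $h=\ln\frac{1+r}{t}$. The operator $S$ of \cite{hs} is the product $S_eS_o$ of the block diagonal matrices with blocks
\[ \begin{pmatrix} r&t\\-t&r\end{pmatrix}\text{ on }\{2k,2k+1\},\qquad
\begin{pmatrix} r&-t\\t&r\end{pmatrix}\text{ on }\{2k-1,2k\}, \]
respectively. We put $U=U_\omega=\mathrm{diag}(e^{-i\theta_k})S$. The $\theta_k\in\T=\R/2\pi\Z$ are i.i.d., and their distribution $\mu$ is not a point mass. A \emph{solution} at $\lm$ is any sequence with $U\psi=e^{i\lm}\psi$. The Lyapunov exponent $\gamma(\lm)$ is that of the matrices which map $(\psi_{2k-1},\psi_{2k})$ to $(\psi_{2k+1},\psi_{2k+2})$. The letters $c,C$ denote positive constants which may change from line to line.

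We call $\mu$ \emph{antipodal} if $\mathrm{supp}\,\mu=\{a,b\}$ with $b=a+\pi$. In this case $-a$ and $-b$ are called \emph{critical}. For other $\mu$ no quasi-energy is critical.

\begin{Theorem}[\cite{hs}]\label{t:hs}
One has $\gamma(\lm)=0$ if and only if $\lm$ is critical. At all other $\lm$ the group generated by the transfer matrices is non-compact and strongly irreducible.
\end{Theorem}

We will use real transfer matrices over single sites. Let $R(\vartheta)$ be the rotation by $\vartheta$, let $H_y=\mathrm{diag}(e^y,e^{-y})$, and for an interval of integers $\Lm=[k,l)$ put
\[ B_k(\lm)=H_hR\big(\tfrac12(\theta_k+\lm+\pi)\big),\qquad T_\Lm(\lm)=B_{l-1}(\lm)\cdots B_k(\lm). \]
For a solution $\psi$, let $\psi^o=S_o\psi$, $\psi^e_k=e^{i(\theta_k+\lm)}\psi_k$ and
\[ \vec\psi_k=\begin{cases}\big(\psi_k+\psi^o_k,\ -i(\psi_k-\psi^o_k)\big)^t,& k\text{ even},\\
\big(\psi^e_k+\psi^o_k,\ i(\psi^e_k-\psi^o_k)\big)^t,& k\text{ odd}.\end{cases} \]
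The eigenvalue equation reads $S_e\psi^o=\psi^e$. For odd $k$, the block on $\{k,k+1\}$ gives
\[ \psi_{k+1}+\psi^o_{k+1}=e^h(\psi_k-\psi^o_k),\qquad \psi_{k+1}-\psi^o_{k+1}=-e^{-h}(\psi_k+\psi^o_k). \]
For even $k$ the same holds with $\psi^e$ in place of $\psi$. Replacing $\psi_k$ by $e^{i\vartheta}\psi_k$ multiplies the vector $(\psi_k+\psi^o_k,-i(\psi_k-\psi^o_k))^t$ by $e^{i\vartheta/2}R(\vartheta/2)$. Together these facts give
\be\label{rec} \vec\psi_{k+1}=\mp i\,e^{\pm i(\theta_k+\lm)/2}\,B_k(\lm)\vec\psi_k, \ee
with the upper signs for even $k$. For real $\lm$ we have $|\psi_k|\le\|\vec\psi_k\|\le C\max_{|j-k|\le1}|\psi_j|$.

The transfer matrices of \cite{hs} are thus conjugate to $B_{2k+1}B_{2k}$, up to phases. By Theorem~\ref{t:hs} and F\"urstenberg's theory \cite[Part A, Chapters II and III]{bl}, for non-critical $\lm$,
\be\label{furst} \tfrac1n\,\E\ln\|T_{[0,n)}(\lm)v\|\to\tfrac12\gamma(\lm)>0\quad\text{uniformly in unit }v\in\R^2. \ee

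Define a unitary $U_\Lm$ on $l^2(\Lm)$ by replacing the two blocks which straddle the ends of $\Lm$ by the identity. Let $Z_\Lm\subset\T$ be its set of quasi-energies, and let $\mathbf e=(1,0)^t$. The boundary conditions for $U_\Lm$ say that $\vec\psi_k$ is parallel to $\mathbf e$ and that $T_\Lm\vec\psi_k\perp\mathbf e$. So the eigenvalues are simple, and $Z_\Lm$ is the zero set of $\Delta_\Lm(\lm)=\bra\mathbf e,T_\Lm(\lm)\mathbf e\ket$. Since $e^{i|\Lm|\lm/2}\Delta_\Lm$ is a polynomial of degree at most $|\Lm|$ in $e^{i\lm}$,
\be\label{prod} |\Delta_\Lm(\lm)|=\mathrm{const}\prod_{\lm'\in Z_\Lm}\big|\sin\tfrac12(\lm-\lm')\big|. \ee
In particular, $\ln|\Delta_\Lm|$ is concave between its singularities.

Finally, let $\rho_{kl}$ be the spectral measure of $U$ on $\T$ for the basis vectors $e_k,e_l$. We write $Q(k,l;I)=|\rho_{kl}|(I)$ and $Q(k,l)=Q(k,l;\T)\le1$. Note that $Q(k,l;I)^2\le\rho_{kk}(I)\rho_{ll}(I)$.

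\begin{Lemma}\label{l:spec}
Let $\mathcal J\subset\Z$ be finite. If all solutions at all $\lm\in I$ satisfy $|\psi_k\psi_l|\le\eta\sum_{j\in\mathcal J}|\psi_j|^2$, then $Q(k,l;I)\le\eta|\mathcal J|$.
\end{Lemma}
\begin{proof}
Let $\rho=\sum_j2^{-|j|}\rho_{jj}$ and $\rho'_{ij}=d\rho_{ij}/d\rho$. For $\rho$-almost every $\lm$ the matrix $\rho'(\lm)$ is positive semidefinite, and its columns are solutions. Each finite principal submatrix is therefore a sum of matrices $\psi\psi^*$, with $\psi$ the restriction of a solution. Hence $|\rho'_{kl}|\le\eta\sum_{j\in\mathcal J}\rho'_{jj}$ on $I$, and we integrate.
\end{proof}

\section{The Main Results}

For antipodal $\mu$ we write $p=\mu(\{a\})$, $q=1-p$ and
\[ \kappa_a=h^2q/p,\qquad \kappa_b=h^2p/q. \]
The first result makes the exceptional case of Theorem~\ref{t:hs} quantitative.

\begin{Theorem}\label{t:lyap}
If $\mu$ is antipodal, then $\gamma(\lm)\sim2\kappa_a/\ln(1/|\lm+a|)$ as $\lm\to-a$. The same holds with $b$ in place of $a$.
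\end{Theorem}

To describe the dynamics, put
\[ A(k,l)=\sup_{n\in\Z}|\bra e_k,U^ne_l\ket|,\qquad X_s(n)=\sum_k|k|^s|\bra e_k,U^ne_0\ket|^2. \]

\begin{Theorem}\label{t:loc}
For every non-trivial $\mu$, almost surely $U$ has pure point spectrum with exponentially decaying eigenfunctions. If $\mu$ is not antipodal, then $\E A(k,l)\le Ce^{-c|k-l|}$.
\end{Theorem}

The last statement fails in the remaining case.

\begin{Theorem}\label{t:decay}
Let $\mu$ be antipodal.
\begin{enumerate}[\upshape(i)]
\item For all sufficiently large $|k-l|$,
\[ c\,|k-l|^{-2}\le\E\,A(k,l)^2\le\E\,A(k,l)\le C\,|k-l|^{-2}. \]
\item For each $\eps>0$, almost surely $A(k,0)\le C_\omega\exp(-|k|^{1/2-\eps})$ for all $k$. Almost surely no such bound holds with the exponent $1/2+\eps$.
\end{enumerate}
\end{Theorem}

Let $\tau$ be a positive random variable with $\E e^{-y\tau}=\sqrt{2y}/\sinh\sqrt{2y}$. It has moments of all orders, with $\E\tau=1/3$ and $\E\tau^2=7/45$.

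\begin{Theorem}\label{t:mom}
Let $\mu$ be antipodal and $M_s(N)=\frac1N\sum_{n=0}^{N-1}\E X_s(n)$. As $N\to\infty$,
\begin{align*}
M_s(N)&\sim\frac{\E\tau^s}{2s-2}\,\big(\kappa_a^{1-s}+\kappa_b^{1-s}\big)(\ln N)^{2s-2}\qquad(s>1),\\
M_1(N)&\sim\tfrac23\ln\ln N.
\end{align*}
For $s\ge1$, the quantity $\E\max_{0\le n\le N}X_s(n)$ is of the same order as $M_s(N)$. For $0<s<1$, one has $\E\sup_nX_s(n)<\infty$.
\end{Theorem}

For example, $M_2(N)\sim\frac{7}{90h^2}(\frac pq+\frac qp)\ln^2N$. The constant for $s=1$ depends on neither $t$ nor $p$. The theorems have the following immediate consequence.

\begin{Corollary}
For every non-trivial $\mu$, almost surely $\sup_nX_s(n)<\infty$ for all $s>0$. For any fixed $s\ge1$, the following are equivalent: $\sup_n\E X_s(n)<\infty$; $\gamma$ has no zero; $\mu$ is not antipodal.
\end{Corollary}

Theorems~\ref{t:lyap} and~\ref{t:loc} are proven in Sections~\ref{s:crit} and~\ref{s:loc}. The proof of Theorem~\ref{t:decay} occupies Sections~\ref{s:upper} and~\ref{s:slow}, and Theorem~\ref{t:mom} is proven in Section~\ref{s:trans}.

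\section{The Lyapunov Exponent Near the Critical Quasi-energies}\label{s:crit}

In this section, and in Sections~\ref{s:upper} to~\ref{s:trans}, $\mu$ is antipodal. After multiplying $U$ by a phase we may assume that $a=0$. The operator $-U$ is then the same model with $p$ and $q$ interchanged, so results near $\lm=0$ carry over to $\lm=\pi$. We write $\kappa=\kappa_a$.

Let $\sigma_0$ be an independent fair sign, and define
\[ \sigma_k=-e^{i\theta_k}\sigma_{k-1},\qquad V_0=0,\quad V_{k+1}-V_k=h\sigma_k\qquad(k\in\Z). \]
The $\sigma_k$ form a stationary reversible Markov chain which changes sign with probability $p$. The process $V_k+h\frac{q-p}{2p}\sigma_{k-1}$ is a martingale with bounded increments of conditional variance $\kappa$. Hence $L^{-1/2}V_{\lfloor Ly\rfloor}$ converges in law to a two-sided Brownian motion of variance $\kappa$. Azuma's inequality and optional stopping give, for $y,z\ge0$,
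\begin{align}
&\PP\big(\max_{0\le j\le n}|V_j|>y\big)\le Ce^{-cy^2/n},\label{azuma}\\
&\PP(V\text{ goes below $-z$ before exceeding }y)\asymp\frac{1+y}{1+y+z},\label{ruin}\\
&\PP\big(\max_{0\le j\le n}V_j\le y\big)\le C(1+y)n^{-1/2}.\label{ballot}
\end{align}
These estimates also hold conditionally on the past, for $-V$, and in reversed time.

Let $O_k=\mathbb I$ if $\sigma_{k-1}=1$, and $O_k=R(\pi/2)$ otherwise. Then
\[ O_{k+1}^{-1}B_kO_k=\pm\hat B_k,\qquad \hat B_k=H_{h\sigma_k}R(\lm/2). \]
We write $\hat T_\Lm$ for the products of the $\hat B_k$. For $\Lm=[k,l)$ let $\mathrm{osc}\,\Lm=\max_{[k,l]}V-\min_{[k,l]}V$, and suppose that $\eta=|\lm||\Lm|e^{2\,\mathrm{osc}\,\Lm}\le1$. Moving all diagonal factors to one side gives
\be\label{pert} \hat T_\Lm=(\mathbb I+E)H_{V_l-V_k}=H_{V_l-V_k}(\mathbb I+E'),\qquad\|E\|,\|E'\|\le2\eta. \ee
This holds for complex $\lm$ as well.

Let $G\ge G_0$ be an integer, with $G_0$ large. We call $\Lm$ \emph{flat} if $|\Lm|\le G^2$ and $\mathrm{osc}\,\Lm\le G/4$. Let $\nu(\Lm)$ be the least number of flat intervals into which $\Lm$ can be divided. It is monotone and subadditive in $\Lm$, and depends only on the phases in $\Lm$. Angles of vectors are lifted to $\R$, so that $H_y$ fixes the axes and $R(\lm/2)$ adds $\lm/2$.

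\begin{Lemma}\label{l:flat}
For real $\lm$ with $|\lm|\le3e^{-G}$, one has $\|T_\Lm(\lm)\|\le e^{G\nu(\Lm)}$, and $\hat T_\Lm(\lm)$ moves every angle by at most $\pi\nu(\Lm)$. At most $3\nu(\Lm)$ points of $Z_\Lm$ lie in this range of $\lm$. Moreover, $\E e^{c\nu(\Lm)}\le C$ if $|\Lm|\le G^2$.
\end{Lemma}
\begin{proof}
On a flat interval (\ref{pert}) holds with $\|E\|\le e^{-G/3}$. This gives the first claim and, by continuity in $\lm$, the second. The final angle is strictly increasing in $\lm$, and $Z_\Lm$ consists of the points where it takes a given value modulo $\pi$. This gives the third claim.

For the last one, cut $\Lm$ each time $V$ has moved by $G/10$ since the previous cut. The pieces are flat. By (\ref{azuma}), with conditional probability at least $1/2$, each piece either ends $\Lm$ or has length at least $cG^2$. So their number is dominated by a sum of boundedly many independent geometric variables.
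\end{proof}

The next lemma is proven by adding a bounded correction to the logarithm of the norm, a device also used in \cite{dss}. We will need its uniformity in $n$ and $v$.

\begin{Lemma}\label{l:growth}
As $\Gm=\ln(1/|\lm|)\to\infty$, uniformly in $n\ge1$ and in unit vectors $v\in\R^2$,
\[ \E\ln\|T_{[0,n)}(\lm)v\|=(\kappa+o(1))\,n/\Gm+O(\Gm). \]
\end{Lemma}
\begin{proof}
We work with $v_k=\hat T_{[0,k)}O_0^{-1}v$. Conjugating by $\mathrm{diag}(1,-1)$, we may assume that $\lm>0$. Put
\[ m=\lceil\Gm^{3/2}\rceil,\quad m'=\lceil\Gm^{19/10}\rceil,\quad d=\Gm^{4/5},\quad\ell=\Gm/2-2d. \]
For a vector $w=(f,g)^t$ let $y(w)=\frac12\ln|f/g|\in[-\infty,\infty]$ and
\[ F(w)=\ln\max(|f|,|g|)-\int_0^{|y(w)|}(1-z/\ell)_+\,dz. \]
Then $F(w)=\ln\|w\|+O(\Gm)$. With $\Psi(z)=\max(-1,\min(1,z/\ell))$ we have
\[ F(H_Yw)-F(w)=\int_0^Y\Psi(y(w)+z)\,dz=\Psi(y(w))Y+\vartheta\,\frac{Y^2}{2\ell}. \]
Here $0\le\vartheta\le1$, and $\vartheta=1$ if $|y(w)|+|Y|\le\ell$. Also, $F((\mathbb I+E)w)=F(w)+O(1)$ if $\|E\|\le e^{-2\ell}/10$.

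Consider a block $[k,k+m)$ and $Y=V_{k+m}-V_k$. Given the past, $Y$ has mean $O(1)$ and second moment $\kappa m+O(\sqrt m)$. By (\ref{azuma}), the oscillation on the block exceeds $d$ with probability $O(e^{-c\Gm^{1/10}})$. If it does not, (\ref{pert}) holds with $\|E\|\le e^{-2\ell}/10$. The conditional mean of $F(v_{k+m})-F(v_k)$ is therefore
\[ \vartheta_k\,\frac{\kappa m}{2\ell}+O(1),\qquad0\le\vartheta_k\le1,\qquad\vartheta_k=1\text{ if }|y(v_k)|\le\ell-d. \]
A final incomplete block contributes $O(m/\Gm)$.

Call $k$ good if two conditions hold. First, $v_j$ lies in one quadrant for $|j-k|\le m'+1$. Second, on each of $[k-m',k]$ and $[k,k+m']$ the walk $V-V_k$ takes values above $4d$ and below $-4d$. We claim that then $|y(v_k)|\le\ell-d$. By symmetry we may consider the first quadrant. There the slopes $z_j$ of $v_j$ satisfy
\[ z_{j+1}\ge e^{-2h\sigma_j}\max(z_j,\lm/2),\qquad z_j\le2/\lm. \]
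Thus $z_k\ge\frac\lm2e^{2(V_j-V_k)}$ for $k-m'\le j<k$, and $z_k\le\frac2\lm e^{2(V_j-V_k)}$ for $k<j\le k+m'$. The claim follows.

By (\ref{ballot}), the second condition fails with probability $O(d/\sqrt{m'})=o(1)$. The quadrant is a non-decreasing function of $j$. By Lemma~\ref{l:flat} with $G=\lfloor\Gm\rfloor$, its expected number of changes up to time $n+m'+1$ is $O(1+n/\Gm^2)$. Hence the expected number of blocks in $[0,n)$ whose starting point is not good is
\[ o(n/m)+O\big((1+n/\Gm^2)\,m'/m\big). \]
Summing over the blocks proves the lemma, since $m/\Gm\to\infty$, $m'/\Gm^2\to0$ and $2\ell\sim\Gm$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:lyap}}]
Divide by $n$ in Lemma~\ref{l:growth}, let $n\to\infty$, and use (\ref{furst}).
\end{proof}

\section{Localization}\label{s:loc}

In this section $\mu$ is arbitrary. Let $G\ge1$ be an integer. Let $I\subset I'$ be closed intervals of quasi-energies, where $I'$ contains the $e^{-C_0G}$-neighborhood of $I$. Let $\nu(\Lm)\ge1$ be monotone and subadditive, and depend only on the phases in $\Lm$. We assume the following for all $\lm\in I'$.
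\begin{enumerate}
\item[(H1)] $\|T_\Lm(\lm)\|\le e^{G\nu(\Lm)}$ and $\#(Z_\Lm\cap I')\le C_0\nu(\Lm)$. If $|\Lm|\le G^2$, then $\E e^{\nu(\Lm)/C_0}\le C_0$.
\item[(H2)] For some integer $K_0\le C_0$ and all unit $v\in\R^2$, $\E\ln\|T_{[0,K_0G^2)}(\lm)v\|\ge G$.
\end{enumerate}
The constants in the next two statements depend only on $C_0$ and $h$, not on $G$.

\begin{Lemma}\label{l:ld}
There are $c_1,C_1>0$ with the following property. If $|\Lm|=KG^2$, $\lm\in I'$ and $v\in\R^2$ is a unit vector, then each of the inequalities
\[ \nu(\Lm)\le C_1K,\quad\|T_\Lm v\|\ge e^{c_1KG},\quad\|T_\Lm^tv\|\ge e^{c_1KG},\quad|\Delta_\Lm(\lm)|\ge e^{c_1KG} \]
fails with probability at most $C_1e^{-c_1K}$.
\end{Lemma}
\begin{proof}
We may assume that $K$ is large. The first bound follows from independence and Chebyshev's inequality. For an interval of length $K_0G^2$, the variable $Y=G^{-1}\ln\|Tv\|$ satisfies $|Y|\le\nu$ and $\E Y\ge1$. So $\E e^{-\delta Y}\le1-\delta+C\delta^2\le e^{-\delta/2}$ for a small $\delta>0$. Iteration gives $\E\|T_\Lm v\|^{-\delta/G}\le Ce^{-cK}$, and hence the second bound. Conjugation by $\mathrm{diag}(1,-1)$ turns $B_k^t$ into $H_h^{-1}B_kH_h$, so the third bound follows from the second.

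For the fourth, divide $\Lm$ into a first part $\Lm'$ and a last part $\Lm''$ of length $\lceil\eps|\Lm|\rceil$. Let $v$ be the unit vector along $T_{\Lm'}\mathbf e$, which is independent of $T_{\Lm''}$. In orthonormal bases beginning with $v$ and $\mathbf e$, let $T_{\Lm''}$ have entries $t_{ij}$. Then $|\Delta_\Lm|=|t_{11}|\,\|T_{\Lm'}\mathbf e\|$. Outside probability $Ce^{-c\eps K}$ we have $t_{11}^2+t_{21}^2\ge5$, $t_{11}^2+t_{12}^2\ge5$ and $\|T_{\Lm''}\|\le e^{C\eps KG}$. If $|t_{11}|<1$, then $|t_{11}t_{22}|\ge|t_{12}t_{21}|-1\ge3$. So in any case $|t_{11}|\ge e^{-C\eps KG}$. It remains to choose $\eps$ small and to apply the second bound to $\Lm'$.
\end{proof}

Put $J_k=[k-G^2,k+G^2)$.

\begin{Proposition}\label{p:two}
There are $K_1\ge2$, $c$ and $C$ with the following property. Let $x=|k-l|=KG^2$ with $K\ge K_1$, and let $\mathcal F$ be generated by the phases in $J_k\cup J_l$. On the event $\nu(J_k)+\nu(J_l)\le cK$,
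\[ \PP\big(Q(k,l;I)>e^{-cKG}\,\big|\,\mathcal F\big)\le Ce^{-cK}. \]
\end{Proposition}
\begin{proof}
Let $l>k$. All probabilities are conditional on $\mathcal F$. We fix a small $\eps>0$ below, and assume that $\nu(J_k)+\nu(J_l)\le\eps^3K$. For large $K$, powers of $x$ are negligible against $e^{cKG}$, uniformly in $G$.

\textbf{Step 1.} Choose six disjoint intervals $\Lm_1,\dots,\Lm_6$ of length $\lceil x/10\rceil$, three on each side of $k$, at distance between $x/20$ and $2x/5$ from $k$. Let $c_2=c_1/10$. Consider the event that, for each $i$,
\[ |\Delta_{\Lm_i}(\lm')|\ge e^{c_2KG}\quad\text{for all }\lm'\in\partial I\cup\bigcup_{j\ne i}(Z_{\Lm_j}\cap I). \]
These points $\lm'$ are independent of the phases in $\Lm_i$, and their expected number is $O(K)$. By Lemma~\ref{l:ld}, the event fails with probability at most $Ce^{-cK}$. Assume that it holds.

Given $\lm\in I$, let $\lm_-\le\lm\le\lm_+$ be the nearest points of $\partial I\cup\bigcup_j(Z_{\Lm_j}\cap I)$. At most two of the six functions $\Delta_{\Lm_i}$ vanish at $\lm_-$ or $\lm_+$. Each of the others has modulus at least $e^{c_2KG}$ at both points, and has no zero between them. By the concavity in (\ref{prod}), it obeys the same bound at $\lm$. Hence, for every $\lm\in I$, there is on each side of $k$ an interval $\Lm_i$ with $\|T_{\Lm_i}(\lm)\|\ge e^{c_2KG}$.

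\textbf{Step 2.} Let $\psi$ be a solution at $\lm\in I$ whose norms $n_j=\|\vec\psi_j\|$ have maximum $1$ on $[k-x,l+x]$. In orthonormal bases beginning with $\vec\psi_j/n_j$, the matrix $B_j$ is upper triangular. Its diagonal entries have moduli $(n_{j+1}/n_j)^{\pm1}$, and its third entry is bounded by $e^h$. Multiplying these matrices gives
\[ \|T_{[j_0,j_1)}\|\le C(j_1-j_0)\Big/\min_{j_0\le j\le j_1}n_j^2 \]
for subintervals of $[k-x,l+x]$. By Step~1, there are $j_-<k<j_+$ within distance $2x/5+1$ of $k$ such that $n_{j_\pm}\le Cx^{1/2}e^{-c_2KG/2}$.

Let $\Lm_0=[k-\lfloor x/2\rfloor,k+\lfloor x/2\rfloor)$. The restriction $u$ of $\psi$ to $[j_-,j_+]$ satisfies $\|(U_{\Lm_0}-e^{i\lm})u\|\le C(n_{j_-}+n_{j_+})$ and $\|u\|\ge|\psi_k|$. So either $|\psi_k|\le e^{-c_2KG/8}$, or
\be\label{near} |\lm-\lm'|\le e^{-c_2KG/4}\quad\text{for some }\lm'\in Z_{\Lm_0}\cap I'. \ee

\textbf{Step 3.} Let $\Lm_-$ and $\Lm_+$ be the intervals of lengths $\lceil\eps x\rceil$ and $\lceil\eps^2x\rceil$ which adjoin $J_l$ on the left and on the right. They are disjoint from $\Lm_0$. For $\lm'\in Z_{\Lm_0}\cap I'$, let $w$ be a real unit vector most contracted by $T_{\Lm_-}(\lm')^{-1}$. The expected number of these $\lm'$ is $O(K)$. By independence and Lemma~\ref{l:ld}, outside probability $Ce^{-c\eps^2K}$ we have $\nu(\Lm_-)\le2C_1\eps K$, $\nu(\Lm_+)\le2C_1\eps^2K$, and at each such $\lm'$
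\[ \|T_{\Lm_-}\|\ge e^{c_1\eps KG},\qquad\|T_{\Lm_+}T_{J_l}w\|\ge e^{c_1\eps^2KG}\|T_{J_l}w\|\ge e^{(c_1\eps^2-\eps^3)KG}. \]

Assume this, and assume (\ref{near}). By telescoping,
\[ \|T_\Lm(\lm)-T_\Lm(\lm')\|\le e^h|\Lm|\,|\lm-\lm'|\,e^{2G\nu(\Lm)}. \]
For small $\eps$ this is at most $1$ for $\Lm=\Lm_-$ and for $\Lm=J_l\cup\Lm_+$. The same bound holds for the inverses, as the determinants are $1$. Thus both $T_{\Lm_-}(\lm')^{-1}$ and $T_{\Lm_+}(\lm')T_{J_l}(\lm')$ map $\vec\psi_{l-G^2}=\alpha w+\beta w^\perp$ to vectors of norm at most $2$.

The first of these facts gives $|\beta|\le2e^{-c_1\eps KG}$. For small $\eps$ we have $\|T_{\Lm_+}T_{J_l}\|\le e^{c_1\eps KG}$, so the second gives $|\alpha|\le4e^{-(c_1\eps^2-\eps^3)KG}$. Therefore
\[ |\psi_l|\le e^{\eps^3KG}(|\alpha|+|\beta|)\le e^{-cKG}. \]

In both cases of Step~2 we have found $|\psi_k\psi_l|\le e^{-cKG}$. By homogeneity, every solution at every $\lm\in I$ satisfies $|\psi_k\psi_l|\le Ce^{-cKG}\sum_{|j-k|\le2x+1}|\psi_j|^2$. Lemma~\ref{l:spec} finishes the proof.
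\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:loc}}]
Take $G=1$ and $\nu(\Lm)=(1+h)|\Lm|$. Then (H1) is trivial. By (\ref{furst}) and continuity in $\lm$, (H2) holds in a neighborhood of each non-critical point. Proposition~\ref{p:two} thus gives
\be\label{noncrit} \E Q(k,l;I)\le C_Ie^{-c_I|k-l|} \ee
for every compact set $I$ of non-critical quasi-energies. If $\mu$ is not antipodal, we take $I=\T$ and use $A\le Q$.

In general, (\ref{noncrit}) shows that almost surely $\sum_ke^{c_I|k-l|/2}Q(k,l;I)<\infty$ for all $l$. In the notation of the proof of Lemma~\ref{l:spec}, the columns of $\rho'(\lm)$ are then exponentially decaying solutions for $\rho$-almost every non-critical $\lm$. They are not all zero, so $\rho$ is carried by the eigenvalues and the critical points, and is pure point. At an eigenvalue these columns span the eigenspace. Finally, the critical points are almost surely not eigenvalues. Indeed, at $\lm=0$ we have $\|\vec\psi_k\|=\|\vec\psi_0\|$ whenever $V_k=0$, and $V$ is recurrent.
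\end{proof}

\section{Decay of the Transition Amplitudes}\label{s:upper}

We return to the setting of Section~\ref{s:crit}. By Lemmas~\ref{l:flat} and~\ref{l:growth}, hypotheses (H1) and (H2) hold for both halves of
\[ I_G=\{\lm:\ e^{-2G}\le|\lm|\le e^{-G}\}, \]
with $I'=\pm[e^{-2G}/2,2e^{-G}]$ and with $C_0$ independent of $G\ge G_0$. The next lemma bounds the weight that a single site gives to these quasi-energies.

\begin{Lemma}\label{l:weight}
For each $G\ge G_0$ there are random variables $\xi_k$, depending only on the phases in $J_k$, such that $\rho_{kk}([-e^{-G},e^{-G}])\le C\xi_k^2$ and, for $y\ge0$,
\[ \PP(\xi_k\ge2e^{-y})\le C(1+y)^2G^{-2},\qquad\E\big(\xi_ke^{c\nu(J_k)}\big)\le CG^{-2}. \]
\end{Lemma}
\begin{proof}
Follow $V$ from $k$ in each direction until it has moved by $G/10$, but for at most $G^2/2$ steps. This produces a flat interval. Let $y_\pm\ge0$ be the maximum of $\pm(V_j-V_k)$ on it, attained at $j_\pm$. Put $\xi_k=e^{-y_+}+e^{-y_-}$.

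For a solution with $|\lm|\le e^{-G}$, (\ref{pert}) bounds the two components of $O_k^{-1}\vec\psi_k$ by $e^{-y_\pm}\|\vec\psi_{j_\pm}\|+2e^{-G/3}\|\vec\psi_k\|$. Hence $\|\vec\psi_k\|\le2\xi_k(\|\vec\psi_{j_+}\|+\|\vec\psi_{j_-}\|)$. The sites $j_\pm$ do not depend on $\lm$, so Lemma~\ref{l:spec} gives the first claim.

Applying (\ref{ruin}) and (\ref{ballot}) on both sides of $k$ gives $\PP(y_\pm\le y)\le C(1+y)^2G^{-2}$. This is the second claim, and it implies $\E\xi_k\le CG^{-2}$. The flat interval ends at stopping times, so Lemma~\ref{l:flat} applies conditionally to the two remaining parts of $J_k$. This gives the last claim.
\end{proof}

Let $\T_\Gm$ be the set of $\lm\in\T$ at distance at least $e^{-\Gm}$ from $\{0,\pi\}$, with $\T_\infty=\T$.

\begin{Proposition}\label{p:corr}
For $x=|k-l|\ge1$, $1\le\Gm\le\infty$ and $N\ge3$,
\begin{align}
&\E Q(k,l;\T_\Gm)\le Cx^{-2}e^{-cx/\Gm^2},\label{corr}\\
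&\E\max_{0\le n\le N}|\bra e_k,U^ne_l\ket|\le Cx^{-2}\exp\big(-c(x/\ln^2N)^{1/3}\big).\label{fin}
\end{align}
\end{Proposition}
\begin{proof}
We may assume that $x$ is large. Let $K=x/G^2\ge K_1$. Then $\xi_k$ and $\xi_l$ are independent and $\mathcal F$-measurable, and
\be\label{low} Q(k,l;[-e^{-G},e^{-G}])\le C\xi_k\xi_l. \ee
Proposition~\ref{p:two} and Lemma~\ref{l:weight} give
\begin{align*}
\E Q(k,l;I_G)&\le2e^{-cKG}+C\,\E\Big(\xi_k\xi_l\big(e^{-cK}+1_{\{\nu(J_k)+\nu(J_l)>cK\}}\big)\Big)\\
&\le CG^{-4}e^{-c'K}=Cx^{-2}K^2e^{-c'K}.
\end{align*}
Let $G$ run through the values $2^jG_0$, and let $G_*$ be the largest with $K_1G_*^2\le x$. If $\Gm\le G_*$, we sum over $G\le\Gm$ and add (\ref{noncrit}) to obtain (\ref{corr}). If $\Gm>G_*$, then $x/\Gm^2$ is bounded. We then sum over $G\le G_*$, and add (\ref{noncrit}) and the expectation of (\ref{low}) for $G_*$, which is $O(x^{-2})$.

For (\ref{fin}), let $n'\in\{0,1\}$ have the parity of $n$. Then $\bra e_k,U^{n'}e_l\ket=0$ for $x\ge3$, and $|e^{in\lm}-e^{in'\lm}|\le Ne^{-\Gm}$ outside $\T_\Gm$. Hence
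\[ |\bra e_k,U^ne_l\ket|\le2Q(k,l;\T_\Gm)+Ne^{-\Gm}Q(k,l). \]
Now use (\ref{corr}) with $\Gm=\big(1+(x/\ln^2N)^{1/3}\big)\ln N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:decay}(ii)}]
For large $x=|k|$, choose $G=2^jG_0$ with $x^{1/2-\eps}\le G<2x^{1/2-\eps}$. We use Proposition~\ref{p:two}, the exponential moment of $\nu$, the estimate (\ref{noncrit}) and the Borel--Cantelli lemma. They show that almost surely $Q(k,0;\T_G)\le e^{-\sqrt x}$ for all large $x$. By Lemma~\ref{l:weight}, the probability that $\xi_0\ge2\exp(-G^{1-\eps})$ is $O(G^{-2\eps})$, which is summable in $j$. So almost surely, for large $x$,
\[ Q(k,0;\T\setminus\T_G)\le\rho_{00}(\T\setminus\T_G)^{1/2}\le C\exp(-G^{1-\eps}). \]
As $\eps$ is arbitrary, this proves the upper bound.

For the converse let $\eta=\exp(-x^{1/2+\eps})$ and $\psi=(U-e^\eta)^{-1}e_0$. The Neumann series gives $|\psi_k|\le A(k,0)/\eta$. The recursion (\ref{rec}) holds with $\lm=-i\eta$ for $k\neq0$, and for $k=0$ it acquires an additive term of norm at least $c$. So $\|\vec\psi_0\|+\|\vec\psi_1\|\ge c$. By (\ref{azuma}), almost surely $\mathrm{osc}\,[-x,x)\le x^{(1+\eps)/2}$ for large $x$. Then (\ref{pert}) gives $\|\vec\psi_{-x}\|+\|\vec\psi_x\|\ge c\exp(-x^{(1+\eps)/2})$. Thus $A(k,0)\ge\eta^2$ for some $k$ with $\big||k|-x\big|\le1$. Again $\eps$ is arbitrary.
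\end{proof}

\section{Slow Modes}\label{s:slow}

We now use the factorization of $U$ as a CMV matrix, cf.\ \cite{simon}. Let $\Sigma$ be diagonal with $\Sigma_{2k-1}=\sigma_{2k-1}=-\Sigma_{2k}$. Then $U=\cL\cM$, where $\cL=D_\omega S_e\Sigma$ and $\cM=\Sigma S_o$. Conjugating by a diagonal matrix of signs does not affect $A$, $Q$ or $X_s$. After such a conjugation, $\cL$ and $\cM$ are the direct sums of the reflections
\[ \begin{pmatrix}r\sigma_k&t\\t&-r\sigma_k\end{pmatrix}\quad\text{on }\{k,k+1\}, \]
over even and odd $k$, respectively.

Let $\cH_\pm=\ker(\cM\mp1)$. Since $\cM U\cM=U^{-1}$, the operator $U^n+U^{-n}$ preserves $\cH_\pm$, while $U^n-U^{-n}$ interchanges them. In particular, the spectral projection $P(\eta)$ of $|U-1|$ onto $[0,\eta]$ preserves $\cH_\pm$. The sequences
\[ z^\pm_k=(\pm1)^ke^{\mp V_k} \]
are eigenvectors of every block, with eigenvalue $\pm1$. If the interval $\Lm$ is a union of blocks of $\cM$, let $\phi^\pm_\Lm\in\cH_\pm$ be the normalized restriction of $z^\pm$ to $\Lm$.

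\begin{Lemma}\label{l:hardy}
The norm $\|(U-1)\phi^\pm_\Lm\|$ is at most $C$ times the larger of the values of $|\phi^\pm_\Lm|$ at the two ends of $\Lm$. For $u\in\cH_\pm$ and all $j,k$,
\be\label{hardy} \Big|u_k-\frac{z^\pm_k}{z^\pm_j}u_j\Big|\le C|k-j|\,\max_i\Big|\frac{z^\pm_k}{z^\pm_i}\Big|\;\|(U-1)u\|, \ee
where $i$ ranges from $j$ to $k$.
\end{Lemma}
\begin{proof}
On $\cH_\pm$ we have $U-1=\pm(\cL\mp1)$. The vector $(\cL\mp1)\phi^\pm_\Lm$ is supported on the two blocks of $\cL$ which straddle the ends of $\Lm$. This gives the first claim. The difference $u_{i+1}-u_iz^\pm_{i+1}/z^\pm_i$ vanishes for odd $i$, and for even $i$ it is bounded by $C\|(\cL\mp1)u\|$. Summing the increments of $u_i/z_i^\pm$ gives (\ref{hardy}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:decay}(i)}]
The upper bound is (\ref{corr}) with $\Gm=\infty$. For the lower bound we call the two sites $0$ and $x$; their parity plays no role. Let $G=\lceil\sqrt x\rceil$ and $n=\lfloor x/2\rfloor$. For $\beta\in\{5,15\}$, let $\mathcal T_\beta$ be the set of paths $(Y_j)_{0\le j\le n}$ with
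\[ |Y_j-\beta Gj/n|\le G\quad\text{for all }j,\qquad\sum_je^{-2Y_j}\le C_2. \]

\textbf{Step 1.} We claim that $\PP(V\in\mathcal T_\beta)\ge c/G$ if $C_2$ is large. Let $j_0$ be the exit time of $V$ from $[0,\eps G]$. By (\ref{ruin}), the exit is at the top with probability at least $c/(\eps G)$. By (\ref{ballot}), $\PP(j_0>n/(4\beta))\le C/G$, with $C$ independent of $\eps$. Again by (\ref{ruin}), the expected number of visits to the level $ih$ before $j_0$ is at most $C(1+i)$. From this level the top is reached with probability at most $C(1+i)/(\eps G)$. Hence
\[ \E\Big(\sum_{j<j_0}e^{-2V_j};\ \text{exit at the top}\Big)\le C/(\eps G). \]
Choose $\eps$ small and then $C_2$ large. With probability at least $c/G$, the walk exits at the top by time $n/(4\beta)$, and the sum is at most $C_2-1$. By the invariance principle, with conditional probability at least $c$ it then stays within $\eps G/2$ of the line of slope $\beta G/n$ through $(j_0,V_{j_0})$. This proves the claim.

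Now require that $V_j$ and $V_x-V_{x-j}$ lie in $\mathcal T_5$, and that $V_{-j}$ and $V_x-V_{x+j}$ lie in $\mathcal T_{15}$. These four events involve disjoint intervals of the chain $\sigma$, whose transition probabilities are positive. So they occur together with probability at least $cG^{-4}\ge c'x^{-2}$. It suffices to show that they imply $A(x,0)\ge c$.

\textbf{Step 2.} Let $\Gm=V_x\in[8G-h,12G+h]$. Let $\Lm$ and $\Lm'$ be the smallest unions of blocks of $\cM$ containing $[-n,x]$ and $[0,x+n]$. Put $\phi=\phi^+_\Lm$ and $\phi'=\phi^-_{\Lm'}$. Then $\phi\perp\phi'$ and $\phi_0,|\phi'_x|\ge c$. By Lemma~\ref{l:hardy}, $\|(U-1)\phi\|$ and $\|(U-1)\phi'\|$ are at most $Ce^{-\Gm}$. If $j$ is the right end of $\Lm$, then
\[ |\bra\phi',(U-1)\phi\ket|=|\bra\phi',(\cL-1)\phi\ket|=2|\phi'_j\phi_j|\ge ce^{-\Gm}. \]
The operator $U^N-1-N(U-1)$ is $(U-1)^2$ times a polynomial in $U$ of norm at most $N^2/2$. Hence
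\[ |\bra\phi',U^N\phi\ket|\ge cNe^{-\Gm}-CN^2e^{-2\Gm}\ge c' \]
for $N=\lceil\delta e^\Gm\rceil$, with $\delta$ a small constant.

\textbf{Step 3.} Let $P=P(e^{-5G})$, and let $u=u^++u^-$ be a unit vector in its range, with $u^\pm\in\cH_\pm$. Moving away from $0$ inside $\Lm$, the walk never falls by more than $4G+C$. By (\ref{hardy}) with $j=0$, on $\Lm$ the vector $u^+$ is within $o(1)$ of $u_0^+\phi/\phi_0$, as $x\to\infty$. By (\ref{hardy}) with $j=x$ and $k=0$, we have $u^-_0=o(1)$. Thus $u_0=\phi_0\bra\phi,u\ket+o(1)$, which means that $\|P(e_0-\phi_0\phi)\|=o(1)$. By symmetry, $\|P(e_x-\phi'_x\phi')\|=o(1)$.

Let $F$ be the average of $U^j$ over $0\le j<e^{6G}$. Then $F(1-P)$, $F\phi-\phi$ and $F\phi'-\phi'$ are all $o(1)$ in norm. So $Fe_0=\phi_0\phi+o(1)$ and $Fe_x=\phi'_x\phi'+o(1)$. Since $F^*U^NF$ is a convex combination of powers of $U$, Step~2 gives
\[ A(x,0)\ge|\bra Fe_x,U^NFe_0\ket|\ge c.\qedhere \]
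\end{proof}

\section{Growth of the Moments}\label{s:trans}

Let $W$ be a two-sided Brownian motion of variance $\kappa$. A point $m$ is a \emph{$\Gm$-minimum} if it minimizes $W$ on an interval at both ends of which $W\ge W(m)+\Gm$. A \emph{$\Gm$-maximum} is a $\Gm$-minimum of $-W$.

We use the following result of Neveu and Pitman \cite{np}; see also \cite{bf}. The $\Gm$-minima and $\Gm$-maxima alternate, and form a stationary renewal process of intensity $\kappa/\Gm^2$. The slopes between consecutive ones are independent. A slope has height $\Gm(1+\beta)$, with $\beta$ standard exponential, and its length $\ell$ satisfies
\be\label{np} \E\big(e^{-y\kappa\ell/\Gm^2}\,\big|\,\beta\big)=\frac{\sqrt{2y}}{\sinh\sqrt{2y}}\;e^{-\beta(\sqrt{2y}\coth\sqrt{2y}-1)}. \ee

Let $m$ be a local minimum. On each side of $m$, consider the highest point of $W$ before $W$ falls below $W(m)$. The lower of these two points is the \emph{partner} $m'$ of $m$, and $\Gm_m=|W(m')-W(m)|$ is the \emph{lifetime} of $m$. Local maxima are treated symmetrically. Then $m$ is the partner of $m'$, and $m$ is a $\Gm$-extremum exactly if $\Gm\le\Gm_m$. Almost surely, different pairs have different lifetimes.

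From now on $\varphi\ge0$ is a continuous function with compact support in $(0,\infty)$.

\begin{Lemma}\label{l:pairs}
For $0<\eps<\Gm_*\le\infty$, summing over the local extrema $m\in(0,1)$ with $\eps<\Gm_m<\Gm_*$,
\[ \E\sum_m\varphi(|m-m'|)=\int_\eps^{\Gm_*}2\kappa\Gm^{-3}\,\E\varphi(\Gm^2\tau/\kappa)\,d\Gm. \]
\end{Lemma}
\begin{proof}
The extrema with lifetime in $[\Gm,\Gm+\delta)$ have intensity $\kappa\Gm^{-2}-\kappa(\Gm+\delta)^{-2}=2\kappa\Gm^{-3}\delta+O(\delta^2)$. Consider the $\Gm$-slopes of height less than $\Gm+\delta$ whose two neighbors have height greater than $\Gm+\delta$. They have intensity $\kappa\Gm^{-3}\delta+O(\delta^2)$, and the ends of each are partners with lifetime in $[\Gm,\Gm+\delta)$. So they account for all of the above extrema, up to intensity $O(\delta^2)$. By (\ref{np}), the law of their length tends to that of $\Gm^2\tau/\kappa$ as $\delta\to0$.
\end{proof}

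Put $\Pi_N(k)=\frac1N\sum_{n=0}^{N-1}\E|\bra e_k,U^ne_0\ket|^2$. The next result gives its scaling limit.

\begin{Proposition}\label{p:scal}
If $L,N\to\infty$ through integers and $\ln N/\sqrt L\to\Gm_*\in(0,\infty]$, then
\[ L\sum_k\varphi(|k|/L)\,\Pi_N(k)\to\sum_{\kappa=\kappa_a,\kappa_b}\int_0^{\Gm_*}\kappa\Gm^{-3}\,\E\varphi(\Gm^2\tau/\kappa)\,d\Gm, \]
where the sum has two terms even if $\kappa_a=\kappa_b$.
\end{Proposition}
\begin{proof}
\textbf{Step 1.} For a bounded function $f$ of $U$ put
\[ \Xi_L(f)=\frac1N\sum_{n=0}^{N-1}\sum_{0\le l<L}\sum_k\varphi(|k-l|/L)\,|\bra e_k,U^nfe_l\ket|^2. \]
The law of $\cL\cM$ is invariant under the $2$-shift and under the reflection $k\mapsto1-k$, which replaces $\sigma_k$ by $-\sigma_{-k}$. So the left side in the proposition equals $\E\,\Xi_L(1)$.

Write $P_\Gm=P(e^{-\Gm\sqrt L})$, and let $P'_\Gm$ be the corresponding projection for $-U$. The map $f\mapsto(\E\,\Xi_L(f))^{1/2}$ is a seminorm. By (\ref{corr}),
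\[ \limsup\E\,\Xi_L(1-P_\eps-P'_\eps)\le Ce^{-c/\eps^2}. \]
The time average of $e^{in(\lm-\lm')}$ is $O(1/N)$ for $\lm$ near $0$ and $\lm'$ near $\pi$. Hence $\Xi_L(P_\eps+P'_\eps)=\Xi_L(P_\eps)+\Xi_L(P'_\eps)+O(L^2/N)$, and $L^2/N\to0$. In view of Lemma~\ref{l:pairs}, it suffices to show for each small $\eps>0$ that
\be\label{goal} \E\,\Xi_L(P_\eps)\to\E\,\Xi,\qquad\Xi=\frac12\sum_{m\in(0,1),\ \eps<\Gm_m<\Gm_*}\varphi(|m-m'|). \ee

The variables $\Xi_L(P_\eps)$ are uniformly integrable. To see this, take $G=\lfloor\eps\sqrt L\rfloor$. By (\ref{hardy}), on a flat interval every unit vector in the range of $P_\eps$ is within $CG^3e^{-3G/4}$ of the span of $z^+$ and $z^-$. So $\bra e_l,P_\eps e_l\ket$ has bounded sum over a flat interval. Therefore $\Xi_L(P_\eps)\le C\nu([0,L))$, which has bounded second moment by Lemma~\ref{l:flat}.

\textbf{Step 2.} By Skorokhod's theorem, we may realize the models for the different $L$ so that $L^{-1/2}V_{\lfloor Ly\rfloor}\to W(y)$ locally uniformly, almost surely. Fix a typical realization. Fix $K$ with $K-1>\max(1,\sup\mathrm{supp}\,\varphi)$, and let $\chi$ be the indicator of $[-KL,KL]$. We write $\approx$ for equality up to an error of norm $O(e^{-c\sqrt L})$, where $c>0$ may depend on the realization.

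Suppose that $\Gm>0$ is not a lifetime. The valley of a $\Gm$-minimum $m$ is the interval between the two adjacent $\Gm$-maxima. At its ends $W>W(m)+\Gm$. Moving away from $m$ inside the valley, $W$ falls by strictly less than $\Gm$. Dilate the valleys by $L$, and round them so that they partition $\Z$ into unions of blocks of $\cM$. Let $\phi_m=\phi^+_\Lm$, where $\Lm$ is the valley of $m$. For $\Gm$-maxima define $\phi_m\in\cH_-$ symmetrically. These vectors are orthonormal. Each $\phi_m$ is $\approx0$ outside $[L(m-\delta),L(m+\delta)]$, for every fixed $\delta>0$. In particular, up to $\approx$ it does not depend on $\Gm$.

By Lemma~\ref{l:hardy}, $\|(U-1)\phi_m\|\le e^{-(\Gm+c)\sqrt L}$, so that $P_\Gm\phi_m\approx\phi_m$. Conversely, let $u$ be a unit vector in the range of $P_\Gm$. By (\ref{hardy}) with $j=\lfloor Lm\rfloor$, its component in $\cH_\pm$ is $\approx$ a multiple of $\phi_m$ on each corresponding valley. Let $\Pi$ be the projection onto the finitely many $\phi_m$ whose valleys meet the support of $\chi$. The two facts say that $\Pi P_\Gm\approx\Pi$ and $\chi(1-\Pi)P_\Gm\approx0$. Thus
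\be\label{proj} \chi P_\Gm\approx\chi\Pi\approx\sum_{|m|<K,\ \Gm_m>\Gm}\phi_m\phi_m^*. \ee

\textbf{Step 3.} Let $m\in(0,1)$ with $\Gm_m>\eps$. Choose $0<\delta<|\Gm_m-\Gm_*|$ so small that no extremum in $[-K,K]$ other than $m$ and $m'$ has lifetime within $\delta$ of $\Gm_m$. We also take $\Gm_m\pm\delta$ to be positive and not lifetimes. Let $\tilde P=P_{\Gm_m-\delta}-P_{\Gm_m+\delta}$. By (\ref{proj}), $\tilde P\phi_m\approx\phi_m$ and $\chi\tilde P\approx\phi_m\phi_m^*+\chi\phi_{m'}\phi_{m'}^*$. Since $\tilde P$ commutes with $U$, we get, uniformly in $n\in\Z$,
\be\label{twolevel} \chi U^n\phi_m\approx\bra\phi_m,U^n\phi_m\ket\phi_m+\bra\phi_{m'},U^n\phi_m\ket\chi\phi_{m'}. \ee
Insert (\ref{twolevel}), and the adjoint of (\ref{proj}) with $\Gm=\eps$, into the definition of $\Xi_L$. The errors remain negligible after summing over $O(L^2)$ matrix elements. The $\phi_m$ concentrate at distinct points on the scale $L$, and $\varphi$ vanishes near $0$. Hence
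\[ \Xi_L(P_\eps)=\sum_{m\in(0,1),\ \Gm_m>\eps}\varphi(|m-m'|)\,\frac1N\sum_{n=0}^{N-1}|\bra\phi_{m'},U^n\phi_m\ket|^2+o(1). \]
Only terms with $|m'|<K$ contribute.

Let $S_n=\frac12(U^n-U^{-n})$. The vectors $\phi_m$ and $\phi_{m'}$ lie in opposite spaces $\cH_\pm$. So $\bra\phi_m,S_n\phi_m\ket=0$ and $\bra\phi_{m'},U^n\phi_m\ket=\bra\phi_{m'},S_n\phi_m\ket$. By (\ref{twolevel}),
\[ |\bra\phi_{m'},U^n\phi_m\ket|^2=\|S_n\phi_m\|^2-\|(1-\chi)S_n\phi_m\|^2+o(1). \]
The first term on the right is the integral of $\sin^2(n\lm)$ against the spectral measure of $\phi_m$. Since $\tilde P\phi_m\approx\phi_m$, its time average tends to $1/2$ if $\Gm_m<\Gm_*$, and to $0$ if $\Gm_m>\Gm_*$.

The $\phi_m$ are orthonormal and concentrated in $[0,L)$. The sum over $m$ of the second terms is therefore at most $Y_L+o(1)$, where
\[ Y_L=\sum_{0\le l<L}\ \sum_{|k|>KL}Q(k,l)^2. \]
By (\ref{corr}), $\E Y_L\le C/K$. We have shown that almost surely $|\Xi_L(P_\eps)-\Xi|\le\|\varphi\|_\infty Y_L+o(1)$. Uniform integrability gives $\limsup|\E\,\Xi_L(P_\eps)-\E\,\Xi|\le C/K$. Letting $K\to\infty$ proves (\ref{goal}).
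\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:mom}}]
The upper bounds on $\E\max_{0\le n\le N}X_s(n)$ follow by summing (\ref{fin}) against $|k|^s$. For $s<1$ we use (\ref{corr}) instead.

Let $s>1$ and $L=\lfloor\ln^2N\rfloor$, so that $\Gm_*=1$. By (\ref{fin}), the ranges $|k|<\delta L$ and $|k|>L/\delta$ contribute to $L^{1-s}M_s(N)$ an amount which tends to $0$ with $\delta$, uniformly in large $N$. So Proposition~\ref{p:scal} extends to $\varphi(y)=y^s$, and
\[ L^{1-s}M_s(N)\to\big(\kappa_a^{1-s}+\kappa_b^{1-s}\big)\,\E\tau^s\int_0^1\Gm^{2s-3}\,d\Gm. \]

Now let $s=1$. For $\Gm_*=\infty$, the substitution $y=\Gm^2\tau/\kappa$ shows that the limit in Proposition~\ref{p:scal} is
\[ \E\tau\int_0^\infty\varphi(y)\,y^{-2}\,dy=\frac13\int_0^\infty\varphi(y)\,y^{-2}\,dy. \]
Choose $\varphi$ with $\sum_{j\in\Z}2^j\varphi(2^{-j}y)=y$ for all $y>0$. Then $\int_0^\infty\varphi(y)y^{-2}dy=\ln2$, and
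\[ M_1(N)=\sum_j2^j\sum_k\varphi(2^{-j}|k|)\,\Pi_N(k). \]
By (\ref{fin}), the terms in the sum over $j$ are bounded, and those with $j\le0$ or $2^j\ge\ln^2N$ have bounded sum. The $j$-th term tends to $\frac13\ln2$ whenever $2^j\to\infty$ and $2^{-j}\ln^2N\to\infty$. There are $2\ln\ln N/\ln2+O(1)$ values of $j$ with $1<2^j<\ln^2N$. Hence $M_1(N)\sim\frac23\ln\ln N$.
\end{proof}

\end{document}
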